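\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Diagonally Quadratic BSDEs by It\^o's Formula:\\ a Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Tang on local solutions of diagonally quadratic BSDEs. It starts from the Lipschitz theory and uses It\^o's formula and weak compactness in $L^2$. It needs no scalar quadratic theory, no change of measure and no BMO inequality. The same proof gives a global solution when the off-diagonal growth is at most logarithmic. The global theorem of Hu and Tang's 2014 preprint, which allows linear off-diagonal growth, is false: we construct a counterexample.
\end{abstract}

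AMS Subject Classification: 60H10

Keywords: Quadratic BSDE, diagonally quadratic generator, Lyapunov function, truncation, blow-up

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathscr F_t)$. We study the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s
\end{equation}
for $(Y,Z)$ with values in $R^n\times R^{n\times d}$. Writing $z^i$ for the $i$th row of $z$, we call the generator diagonally quadratic if
\begin{equation}\label{diag}
g^i(t,y,z)=f^i(t,z^i)+h^i(t,y,z),\qquad i=1,\dots,n,
\end{equation}
with $f$ quadratic and $h$ subquadratic in $z$.

Pardoux and Peng~\cite{PP} solved \eqref{bsde} for Lipschitz generators, and Kobylanski~\cite{Ko} for quadratic generators with $n=1$ and bounded $\xi$. Quadratic systems are solvable for small data (Tevzadze~\cite{Te}), but not in general (Frei and dos Reis~\cite{FR}). Hu and Tang~\cite{HT14,HT16} obtained local solutions for generators of the form \eqref{diag}. They freeze the arguments of $h$, solve $n$ scalar quadratic equations with unbounded forcing by means of~\cite{BH}, and find a contraction using Girsanov's theorem and the John--Nirenberg and reverse H\"older inequalities. The shortest proof known to us is that of Fan, Hu and Tang~\cite{FHT}. It simplifies the choice of the invariant ball, but keeps the scalar theory and the contraction argument of~\cite{HT16}. Approximation by Lipschitz equations is used in~\cite{HR,JZ}, under assumptions of Malliavin regularity.

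We truncate the generator and show directly that a subsequence of the resulting solutions is Cauchy in $L^2$. One test function bounds each solution, and a second one bounds the difference of two solutions. This proves the local theorem \cite[Theorem 2.6]{HT14} in full, with uniqueness among all bounded solutions on any interval.

The global theorem \cite[Theorem 2.7]{HT14} claims a unique bounded solution on $[0,T]$ whenever $h$ is Lipschitz with linear growth. We prove its uniqueness and BMO assertions as stated. \emph{We do not prove its existence assertion, because that assertion is false} (Theorem~\ref{counter}). The argument in~\cite{HT14} takes an a priori bound from \cite[Lemma 4.3]{CN}, whose hypothesis (B4) need not hold for \eqref{diag}. The journal version~\cite{HT16} requires instead that $g^i$ be bounded in the rows $z^j$, $j\ne i$. We prove that version, without pasting local solutions, and allow growth of order $\log|z|$. The counterexample shows that order $(\log|z|)^{1+\theta}$ is too much for every $\theta>0$. Global existence is also known for strictly quadratic generators~\cite{FHT} and for slow off-diagonal growth (Yang~\cite{Ya}, where the general subquadratic case is left open). We therefore claim novelty only for the proof and for the counterexample.

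Several ingredients have precedents. Sums of exponentials, as in Lemma~\ref{bound}, are used in \cite{HT14} and \cite[Lemma 3.1]{Ya}, and are Lyapunov functions in the spirit of~\cite{XZ}. High powers of a difference appear in the scalar uniqueness proofs of~\cite{BM,Ko}, and functions of a pair of solutions in the theory of martingales on manifolds~\cite{Ke,Da}. Weak limits are used in the monotone stability theorem of~\cite{Ko}. The counterexample uses noise tangent to level sets, a device from~\cite{ST}. No result of these works is needed below.

Section 2 contains two standard facts and the statements. Section 3 treats local solutions, and Section 4 global solutions and their failure.

\section{Preliminaries and statement of main results}

A \emph{solution} on $[t_0,T]$ is a pair satisfying \eqref{bsde} there, with $Y$ continuous and adapted, $Z$ progressively measurable and $\int_{t_0}^T|Z|^2ds<\infty$ a.s. It is \emph{bounded} if $Y$ is essentially bounded. The martingale $Z\cdot W$ is BMO if $E^{\mathscr F_\tau}\int_\tau^T|Z|^2ds$ is bounded uniformly over stopping times $\tau$. Integrals without limits are taken in time over $[t_0,T]$, and $\|X\|^2:=E\int|X|^2$. If $dX=\mu\,dt+\nu\,dW$, we denote the drift $\mu$ by $DX$.

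\begin{lem}[Pardoux and Peng~\cite{PP}]\label{lip}
If the generator is progressively measurable, bounded and uniformly Lipschitz in $(y,z)$, and $\xi$ is bounded, then \eqref{bsde} has a solution with $\|Z\|<\infty$.
\end{lem}

This solution is bounded, because $Y_t=E^{\mathscr F_t}[\xi+\int_t^Tg\,ds]$.

\begin{lem}\label{drift}
Let $X$ be a bounded real It\^o process with $DX\ge\eta-\eta'$, where $\eta,\eta'\ge0$ and $E\int\eta'<\infty$. For every stopping time $\tau$ with values in $[t_0,T]$,
$$
X_\tau+E^{\mathscr F_\tau}\int_\tau^T\eta\,ds\le E^{\mathscr F_\tau}\Big[X_T+\int_\tau^T\eta'\,ds\Big].
$$
\end{lem}

\begin{proof}
Localize the stochastic integral and take conditional expectations. Then use dominated convergence for $X$ and monotone convergence for the two integrals.
\end{proof}

Our assumptions are those of~\cite{HT14}. The maps $f,h$ are progressively measurable, $C,\gamma>0$, and $\alpha\in[0,1)$.

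\medskip
\noindent($\mathscr A1$) For $x,\bar x\in R^d$,
$$
|f(t,x)|\le C+\tfrac\gamma2|x|^2,\qquad |f(t,x)-f(t,\bar x)|\le C(1+|x|+|\bar x|)|x-\bar x|.
$$
($\mathscr A2$) $|h(t,y,z)|\le C(1+|y|+|z|^{1+\alpha})$, and
$$
|h(t,y,z)-h(t,\bar y,\bar z)|\le C|y-\bar y|+C(1+|z|^\alpha+|\bar z|^\alpha)|z-\bar z|.
$$
($\mathscr A3$) $\xi$ is $\mathscr F_T$-measurable and bounded.

\medskip
We use ($\mathscr A1$) and ($\mathscr A2$) only through two consequences. With $b=1+|z|+|\bar z|$,
\begin{align}
|g^i(t,y,z)|&\le\tfrac\gamma2|z^i|^2+2C(1+|y|+|z|^{1+\alpha}),\label{G1}\\
|g^i(t,y,z)-g^i(t,\bar y,\bar z)|&\le Cb|z^i-\bar z^i|+3C\big(|y-\bar y|+b^\alpha|z-\bar z|\big).\label{G2}
\end{align}

\begin{thm}\label{local}
Assume $(\mathscr A1)$--$(\mathscr A3)$. There is $\varepsilon>0$, depending only on $n,C,\gamma,\alpha$ and $|\xi|_\infty$, such that \eqref{bsde} has a bounded solution on $[(T-\varepsilon)^+,T]$. On any interval $[t_0,T]$ there is at most one bounded solution, and for it $Z\cdot W$ is a BMO martingale.
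\end{thm}

\begin{thm}\label{global}
Assume $(\mathscr A1)$--$(\mathscr A3)$ and
\begin{equation}\label{G3}
|g^i(t,y,z)|\le\tfrac\gamma2|z^i|^2+2C\big(1+|y|+\log(1+|z|)\big),\qquad i=1,\dots,n.
\end{equation}
Then \eqref{bsde} has a unique bounded solution on $[0,T]$, and $Z\cdot W$ is a BMO martingale.
\end{thm}

After enlarging $C$ and $\gamma$, condition \eqref{G3} holds whenever $|h^i|\le C(1+|y|+|z^i|^2)$. This covers the global theorem of~\cite{HT16} and the case $n=1$.

\begin{thm}\label{counter}
Let $\theta>0$, and let $\psi:R\to R$ be odd, nondecreasing and Lipschitz, with $\psi(x)\ge(\log x)^{1+\theta}$ for large $x$. For $n=2$, $d=3$ and $z=(z^{ij})$, put
\begin{equation}\label{example}
g^1(z)=2z^{11}z^{13}-\psi(z^{23}),\qquad g^2(z)=2z^{22}z^{23}+\psi(z^{13}).
\end{equation}
For every $T>0$ there is a bounded $\xi$ for which \eqref{bsde} has no bounded solution on $[0,T]$.
\end{thm}

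The generator \eqref{example} is deterministic. It has the form \eqref{diag} with $f^i(z^i)=2z^{ii}z^{i3}$ and $h$ Lipschitz, so it satisfies all the hypotheses of \cite[Theorem 2.7]{HT14}. One may take $\psi(x)=x$ or $\psi(x)=\operatorname{sgn}(x)\log^{1+\theta}(1+|x|)$.

\section{Local solution: the proof of Theorem~\ref{local}}

For $k\in\{1,2,\dots,\infty\}$, let $\pi_k$ project each row of a matrix (each entry of a column vector) onto the centered ball of radius $k$. Thus $\pi_\infty$ is the identity. Let $(E_k)$ be the BSDE with terminal value $\xi$ and generator
$$
g_k(t,y,z):=g(t,\pi_ky,\pi_kz).
$$
Every $g_k$ satisfies \eqref{G1}, and $(E_\infty)$ is \eqref{bsde}. For $k<\infty$, Lemma~\ref{lip} provides a bounded solution $(Y^{(k)},Z^{(k)})$ of $(E_k)$.

\subsection{Estimate of one solution}

Put $\lambda:=\gamma+2$ and $\Phi(y):=\sum_i\cosh(\lambda y^i)$. Note that $\Phi(y)\ge1\vee|y|$.

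\begin{lem}\label{bound}
There is $K_0=K_0(n,C,\gamma,\alpha)>0$ such that, with $\rho(x):=K_0x^{2/(1-\alpha)}$, every bounded solution of any $(E_k)$ on $[t_0,T]$ satisfies
\begin{equation}\label{lyap}
D\Phi(Y)\ge|Z|^2-\rho(\Phi(Y)).
\end{equation}
Consequently, with $m_0:=n\cosh(\lambda|\xi|_\infty)$:

{\rm(i)} If $|Y|\le M$, then $E^{\mathscr F_\tau}\int_\tau^T|Z|^2ds$ is bounded independently of $k$ and $\tau$, by a constant depending only on $n,C,\gamma,\alpha,T,M$.

{\rm(ii)} If $M\ge m_0$ and $T-t_0\le\int_{m_0}^M dx/\rho(x)$, then $|Y|\le M$.
\end{lem}

\begin{proof}
Use It\^o's formula, \eqref{G1}, $|\sinh|\le\cosh$ and $\lambda(\lambda-\gamma)/2\ge2$ to get
\begin{equation}\label{ito1}
\begin{split}
D\Phi(Y)&=\sum_i\Big[\tfrac{\lambda^2}2\cosh(\lambda Y^i)|Z^i|^2-\lambda\sinh(\lambda Y^i)\,g_k^i\Big]\\
&\ge2|Z|^2-2C\lambda\,\Phi(Y)\big(1+|Y|+|Z|^{1+\alpha}\big).
\end{split}
\end{equation}
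Young's inequality gives \eqref{lyap}, and Lemma~\ref{drift} gives (i).

For (ii), let $m(t)$ be the essential supremum of $\Phi(Y)$ on $\Omega\times[t,T]$. By Lemma~\ref{drift},
$$
m(t)\le\bar m(t):=m_0+\int_t^T\rho(m(s))\,ds .
$$
Hence $-\bar m'\le\rho(\bar m)$ a.e., so $\int_{m_0}^{\bar m(t_0)}dx/\rho(x)\le T-t_0$. Therefore $|Y|\le\bar m(t_0)\le M$.
\end{proof}

\subsection{Estimate of the difference of two solutions}

\begin{lem}\label{stab}
Let $1\le M\le k\le l\le\infty$. Let $(Y,Z)$ solve $(E_k)$ and $(\bar Y,\bar Z)$ solve $(E_l)$ on $[t_0,T]$, with $|Y|,|\bar Y|\le M$. Then
$$
\|Y-\bar Y\|^2+\|Z-\bar Z\|^2\le K\Big(E\int|Z||\bar Z|\,1_{\{|Z|>k\}}\Big)^{1/p},
$$
where $K$ and $p$ depend only on $n,C,\gamma,\alpha,T,M$.
\end{lem}

\begin{proof}
Below, $K$ is a constant with this dependence which may change from line to line. Put
$$
U:=Y-\bar Y,\quad V:=Z-\bar Z,\quad b:=1+|Z|+|\bar Z|,\quad r:=|Z||\bar Z|1_{\{|Z|>k\}}.
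$$
Then $dU=-a\,dt+V\,dW$ and $U_T=0$, where $a=g(t,Y,\pi_kZ)-g(t,\bar Y,\pi_l\bar Z)$.

Projections are $1$-Lipschitz, and $|\pi_kx-\pi_lx|\le|x|1_{\{|x|>k\}}$ for a row $x$. Inserting either $\pi_lZ^j$ or $\pi_k\bar Z^j$, we find
$$
|\pi_kZ^j-\pi_l\bar Z^j|\le|V^j|+(|Z|\wedge|\bar Z|)1_{\{|Z|>k\}}\le|V^j|+3r/b .
$$
So \eqref{G2} gives
\begin{equation}\label{a}
|a^i|\le Cb|V^i|+KR,\qquad R:=|U|+b^\alpha|V|+r .
\end{equation}

\medskip
{\it Step 1. A weight that absorbs the diagonal term.} By \eqref{lyap}, for a large enough constant $B$ the process
$$
\Psi_t:=(6C^2+3)\big(\Phi(Y_t)+\Phi(\bar Y_t)+Bt\big)
$$
satisfies $0\le\Psi\le K$ and $d\Psi=\mu\,dt+\nu\,dW$ with $\mu\ge(2C^2+1)b^2$. Set $\Theta:=e^\Psi\ge1$ and $w:=e^\Theta$, and fix a constant $p\ge4\Theta$. Then
$$
dw/w=\big(\Theta\mu+\tfrac12\Theta(1+\Theta)|\nu|^2\big)dt+\Theta\nu\,dW .
$$
Fix $i$, and write $u:=|U^i|^{p/2}$ and $v:=p|U^i|^{p/2-1}|V^i|$. It\^o's formula and \eqref{a} give
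\begin{align*}
w^{-1}D\big(w|U^i|^p\big)\ge{}&\big(\Theta\mu+\tfrac12\Theta(1+\Theta)|\nu|^2\big)u^2+\tfrac12\big(1-\tfrac1p\big)v^2\\
&-\Theta|\nu|uv-Cb\,uv-K|U|^{p-1}R .
\end{align*}
The two mixed terms satisfy
$$
\Theta|\nu|uv\le\tfrac12\Theta(1+\Theta)|\nu|^2u^2+\frac{\Theta\,v^2}{2(1+\Theta)},\qquad
Cb\,uv\le2C^2\Theta b^2u^2+\frac{v^2}{8\Theta}.
$$
After these substitutions the coefficient of $v^2$ is $\frac12\big(\frac1{1+\Theta}-\frac1p-\frac1{4\Theta}\big)\ge0$. The coefficient of $u^2$ is $\Theta(\mu-2C^2b^2)\ge b^2$. Since $1\le w\le K$,
\begin{equation}\label{step1}
D\big(w|U^i|^p\big)\ge b^2|U^i|^p-K|U|^{p-1}R .
\end{equation}

\medskip
{\it Step 2. The coupling.} The Hessian of $y\mapsto|y|^p$ is at least $p|y|^{p-2}I$. Also $p\ge4$, and $|a|\le Cb|V|+KR$ by \eqref{a}. Hence
\begin{equation}\label{step2}
\begin{split}
D|U|^p&\ge\tfrac p2|U|^{p-2}|V|^2-pCb|U|^{p-1}|V|-K|U|^{p-1}R\\
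&\ge|U|^{p-2}|V|^2-pC^2b^2|U|^p-K|U|^{p-1}R .
\end{split}
\end{equation}
The gain in \eqref{step1} will pay for the loss $pC^2b^2|U|^p$, and the gain in \eqref{step2} for the term $b^\alpha|V|$ in $R$. Define
$$
F:=|U|^p+n^p(pC^2+2)\,w\sum_i|U^i|^p .
$$
As $|U|^p\le n^p\sum_i|U^i|^p$, inequalities \eqref{step1} and \eqref{step2} add up to
$$
DF\ge|U|^{p-2}|V|^2+2b^2|U|^p-K|U|^{p-1}\big(|U|+b^\alpha|V|+r\big).
$$
Now $Kb^\alpha|U|^{p-1}|V|\le|U|^{p-2}|V|^2+K^2b^{2\alpha}|U|^p$, and $K^2b^{2\alpha}-b^2$ is bounded above because $\alpha<1$. So there is a constant $\kappa$ with
$$
DF\ge b^2|U|^p-\kappa F-\kappa r .
$$
The process $e^{\kappa t}F_t$ is bounded, nonnegative and zero at $T$, and $E\int b^2\le K$ by Lemma~\ref{bound}(i). Applying Lemma~\ref{drift} to this process, we obtain
\begin{equation}\label{key}
E\int b^2|U|^p\le K\,E\int r .
\end{equation}

\medskip
{\it Step 3. Return to $L^2$.} By \eqref{G1}, $|a|\le Kb^2$, so $D|U|^2\ge|V|^2-Kb^2|U|$. Lemma~\ref{drift}, the bound $|U|\le2M$ and H\"older's inequality give
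$$
\|U\|^2+\|V\|^2\le K\,E\int b^2|U|\le K\Big(E\int b^2|U|^p\Big)^{1/p}\Big(E\int b^2\Big)^{1-1/p}.
$$
Together with \eqref{key}, this proves the lemma.
\end{proof}

\subsection{Passage to the limit}

Uniqueness is Lemma~\ref{stab} with $k=l=\infty$, and the BMO property is Lemma~\ref{bound}(i).

For existence, take $M:=2m_0$, $\varepsilon:=\int_{m_0}^Mdx/\rho(x)$ and $t_0:=(T-\varepsilon)^+$. By Lemma~\ref{bound}(ii),
\begin{equation}\label{unif}
|Y^{(k)}|\le M\quad\text{on }[t_0,T]\text{ for all }k<\infty .
\end{equation}
The rest of the argument works on any interval where \eqref{unif} holds.

By Lemma~\ref{bound}(i), $\|Z^{(k)}\|\le K$. From now on, restrict all indices to a subsequence, with $k\ge M$, along which the \emph{norms} $|Z^{(k)}|$ converge weakly in $L^2(dt\times dP)$ to some $\zeta$. Let $\delta_{kl}$ be the $L^2$ distance between $(Y^{(k)},Z^{(k)})$ and $(Y^{(l)},Z^{(l)})$, and let $A_k:=\{|Z^{(k)}|>k\}$. For fixed $k$, Lemma~\ref{stab} and weak convergence give
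$$
\limsup_{l\to\infty}\delta_{kl}^{2p}\le K\,E\int|Z^{(k)}|\,\zeta\,1_{A_k}\le K\|\zeta1_{A_k}\| .
$$
The right side tends to $0$ as $k\to\infty$, because $A_k$ has measure at most $K/k^2$. Since $\delta_{ll'}\le\delta_{kl}+\delta_{kl'}$, the subsequence is Cauchy. Let $(Y,Z)$ be its limit in $L^2$.

We have $\|\pi_kZ^{(k)}-Z\|\le\|Z^{(k)}-Z\|+\|\pi_kZ-Z\|\to0$. By \eqref{G2} and the Cauchy--Schwarz inequality,
$$
g_k(\cdot,Y^{(k)},Z^{(k)})=g(\cdot,Y^{(k)},\pi_kZ^{(k)})\longrightarrow g(\cdot,Y,Z)\quad\text{in }L^1(dt\times dP).
$$
So for each $t$, $Y^{(k)}_t$ converges in $L^1(P)$ to
$$
\xi+\int_t^Tg(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s .
$$
This process is continuous, adapted, bounded by $M$, and equal to $Y$ a.e. Together with $Z$, it is the required solution.\qed

\section{Global solution: the proofs of Theorems~\ref{global} and~\ref{counter}}

\subsection{Existence under logarithmic growth}

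Under \eqref{G3}, inequality \eqref{ito1} holds with $\log(1+|Z|)$ in place of $|Z|^{1+\alpha}$. Writing $\Phi=\Phi(Y)$, we have
$$
|Y|\le n\log(2\Phi),\qquad \log(1+|Z|)\le\log\Phi+|Z|/\Phi .
$$
Hence \eqref{lyap} holds with $\rho(x)=K_0x(1+\log x)$, for a new $K_0$. The proof of Lemma~\ref{bound}(ii) applies unchanged to this $\rho$, and now $\int_{m_0}^\infty dx/\rho(x)=\infty$. So \eqref{unif} holds with $t_0=0$ for some $M$, and Section 3.3 proves Theorem~\ref{global}.\qed

\subsection{Nonexistence beyond logarithmic growth}

We run the equation forward in time from an unbounded initial value, choosing $Z$ so that the state becomes bounded at once.

For $x\in R^2$, put $s_i:=\sinh x^i$, $c_i:=\cosh x^i$ and $\Lambda(x):=c_1+c_2$. Define the row $q:=(s_1/c_1,\,s_2/c_2,\,1)$, and the $2\times3$ matrix $\sigma(x)$ with rows
$$
\sigma^1:=\Lambda^{-1/2}s_2\,q,\qquad \sigma^2:=-\Lambda^{-1/2}s_1\,q .
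$$
For $\{i,j\}=\{1,2\}$, it follows from \eqref{example} and $|q|^2\le3$ that
\begin{equation}\label{sigma}
g^i(\sigma)=\frac{2s_j^2s_i}{c_i\Lambda}+\psi\Big(\frac{s_i}{\sqrt\Lambda}\Big),\qquad
\frac12|\sigma^i|^2\le\frac{2s_j^2}\Lambda .
\end{equation}
The forward equation
$$
dX_t=-g(\sigma(X_t))\,dt+\sigma(X_t)\,dW_t,\qquad X_{T/2}=(W^1_{T/2},0)^*,
$$
has locally Lipschitz coefficients. It therefore has a strong solution from time $T/2$ up to a possible explosion.

Since $s_1\sigma^1+s_2\sigma^2=0$, the process $\Lambda(X)$ has no martingale part. By It\^o's formula, \eqref{sigma} and $c_i^2-s_i^2=1$,
$$
\frac{d}{dt}\Lambda(X)=\sum_i\Big[\frac{c_i}2|\sigma^i|^2-s_ig^i(\sigma)\Big]
\le\sum_i\Big[\frac{2s_j^2}{c_i\Lambda}-s_i\psi\Big(\frac{s_i}{\sqrt\Lambda}\Big)\Big]
\le2\Lambda-\sum_i|s_i|\psi\Big(\frac{|s_i|}{\sqrt\Lambda}\Big).
$$
Thus $L:=\log\Lambda(X)$ satisfies $L'\le2$, and $X$ does not explode.

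When $\Lambda\ge4$, we have $\max_i|s_i|\ge\Lambda/2-1\ge\Lambda/4$, so $L'\le2-\frac14\psi(e^{L/2}/4)$. By the hypothesis on $\psi$, there are constants $c,L_*>0$ such that
$$
L'\le-cL^{1+\theta}\quad\text{whenever }L\ge L_* .
$$
If $L_t>L_*$, then $L>L_*$ on all of $[T/2,t]$, and $(L^{-\theta})'\ge c\theta$ there. Hence, whatever the initial value,
$$
L_t\le\max\big\{L_*,\ (c\theta(t-T/2))^{-1/\theta}\big\},\qquad T/2<t\le T .
$$

Take $\xi:=X_T$, which is bounded by the last estimate. For each $t_0\in(T/2,T)$, the pair $(X,\sigma(X))$ is a bounded solution of \eqref{bsde} on $[t_0,T]$. Suppose that $(Y,Z)$ is a bounded solution on $[0,T]$. The uniqueness in Theorem~\ref{local} gives $Y=X$ on $(T/2,T]$. By continuity, $Y_{T/2}=(W^1_{T/2},0)^*$, which is not bounded. This contradiction proves Theorem~\ref{counter}.\qed

\begin{thebibliography}{99}

\bibitem{BM} G. Barles and F. Murat, Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions, Arch. Rational Mech. Anal. 133 (1995), 77--101.

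\bibitem{BH} P. Briand and Y. Hu, BSDE with quadratic growth and unbounded terminal value, Probab. Theory Related Fields 136 (2006), 604--618.

\bibitem{CN} P. Cheridito and K. Nam, Multidimensional quadratic and subquadratic BSDEs with special structure, Stochastics 87 (2015); arXiv:1309.6716.

\bibitem{Da} R. W. R. Darling, Constructing gamma-martingales with prescribed limit, using backwards SDE, Ann. Probab. 23 (1995), 1234--1261.

\bibitem{FHT} S. Fan, Y. Hu and S. Tang, Multi-dimensional backward stochastic differential equations of diagonally quadratic generators: the general result, J. Differential Equations 368 (2023); arXiv:2007.04481.

\bibitem{FR} C. Frei and G. dos Reis, A financial market with interacting investors: does an equilibrium exist?, Math. Financ. Econ. 4 (2011), 161--182.

\bibitem{HR} J. Harter and A. Richou, A stability approach for solving multidimensional quadratic BSDEs, Electron. J. Probab. 24 (2019); arXiv:1606.08627.

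\bibitem{HT14} Y. Hu and S. Tang, Multi-dimensional backward stochastic differential equations of diagonally quadratic generators, preprint, arXiv:1408.4579, August 2014.

\bibitem{HT16} Y. Hu and S. Tang, same title, Stochastic Process. Appl. 126 (2016), 1066--1086.

\bibitem{JZ} J. Jackson and G. \v Zitkovi\'c, Existence and uniqueness for non-Markovian triangular quadratic BSDEs, SIAM J. Control Optim. 60 (2022); arXiv:2101.12302.

\bibitem{Ke} W. S. Kendall, Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence, Proc. London Math. Soc. 61 (1990), 371--406.

\bibitem{Ko} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, Ann. Probab. 28 (2000), 558--602.

\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, Systems Control Lett. 14 (1990), 55--61.

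\bibitem{ST} H. M. Soner and N. Touzi, A stochastic representation for mean curvature type geometric flows, Ann. Probab. 31 (2003), 1145--1165.

\bibitem{Te} R. Tevzadze, Solvability of backward stochastic differential equations with quadratic growth, Stochastic Process. Appl. 118 (2008), 503--515.

\bibitem{XZ} H. Xing and G. \v Zitkovi\'c, A class of globally solvable Markovian quadratic BSDE systems and applications, Ann. Probab. 46 (2018), 491--550.

\bibitem{Ya} G. Yang, Multi-dimensional backward stochastic differential equations of diagonally quadratic generators with a special structure, arXiv:2302.12470 (2023).

\end{thebibliography}

\end{document}
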